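# A direct proof that Hinich's simplicial set models the Deligne 2-groupoid

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathfrak h$ be a nilpotent differential graded Lie algebra that vanishes in degrees below $-1$. Bressler, Gorokhovsky, Nest and Tsygan proved that Hinich's simplicial set $\Sigma(\mathfrak h)$ is homotopy equivalent to the nerve of the Deligne 2-groupoid of $\mathfrak h$. We give a short, self-contained proof. We define a natural map by restricting a gauge transformation to the vertices and edges of a simplex, and check directly that it is a trivial Kan fibration.

## 1. Introduction

Throughout, $\mathfrak h$ is a nilpotent differential graded Lie algebra (DGLA) over a field of characteristic zero, with $\mathfrak h^i=0$ for $i<-1$. No finiteness is assumed.

**Theorem.** *There is a simplicial map*
$$\Phi\colon\Sigma(\mathfrak h)\longrightarrow\mathfrak N\,\mathrm{MC}^2(\mathfrak h),$$
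*natural in $\mathfrak h$ and equal to the identity on vertices, which is a trivial Kan fibration. In particular, $\Phi$ is a homotopy equivalence.*

**Previous results.** For $\mathfrak h^{-1}=0$ this is due to Hinich [H1, §2.2]. The homotopy equivalence in general is the main theorem of Bressler, Gorokhovsky, Nest and Tsygan [BGNT1]. I know of two arguments for it.

- The proof in [BGNT1] maps both spaces to a third, built from a simplicial object in 2-groupoids. It uses Hinich's comparison of the naive and homotopy coherent nerves, his results on simplicial Deligne groupoids, and repeated passage to diagonals of multisimplicial sets.
- The sequel [BGNT2] outlines a direct map, omitting technical details. It develops non-abelian integration over surfaces, with Green and Gauss–Ostrogradsky theorems, and then argues by induction over central extensions.

There are also related results. Berglund [B] gave an elementary proof that each component of $\Sigma(\mathfrak h)$ is a gauge orbit and a classifying space for the stabilizer. He deduced Hinich's equivalence for $\mathfrak h^{-1}=0$. Félix and Tanré [FT] treated algebras concentrated in degrees $-1$ and $0$, using a different realization functor. Getzler [G] constructed a holonomy map for $L_\infty$-algebras by homological perturbation theory, with target his own model $\gamma(\mathfrak h)$.

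**What is new.** The new parts are the construction of $\Phi$ from data on vertices and edges alone (§5) and the direct lifting argument (§6). The conclusion, a trivial fibration, is stronger than those stated in [BGNT1, BGNT2]. The proof uses no surface integrals, obstruction theory, homotopy groups, bisimplicial sets or nerve comparison theorem. It does not need to know that either space is a Kan complex.

The starting point, writing a simplex as a gauge transform of a constant, is Hinich's and is also the viewpoint of [B]. Lemmas 1 and 2 are standard, and are proved here in full. Section 7, which is not needed for the Theorem, deduces that the particular zigzag of [BGNT1] consists of weak equivalences.

## 2. Definitions

**The Deligne 2-groupoid.** Let $\mathrm{MC}(\mathfrak h)=\{\mu\in\mathfrak h^1:\delta\mu+\frac12[\mu,\mu]=0\}$, and put $\delta_\mu=\delta+[\mu,\cdot\,]$. The group $G=\exp\mathfrak h^0$ acts on $\mathrm{MC}(\mathfrak h)$ by
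$$e^X\mu=\mu-\sum_{k\ge0}\frac{(\operatorname{ad}X)^k}{(k+1)!}\,\delta_\mu X .\tag{1}$$
The operator applied to $\delta_\mu X$ is unipotent, so $e^X\mu=\mu$ if and only if $\delta_\mu X=0$.

Let $H_\mu$ be the group obtained by exponentiating $\mathfrak h^{-1}$ with the bracket $[U,V]_\mu=[U,\delta_\mu V]$. There is a homomorphism $\partial\colon H_\mu\to G$, given by $e^U\mapsto e^{\delta_\mu U}$. The adjoint action of $a\in G$ gives an isomorphism $H_\mu\to H_{a\mu}$, written $u\mapsto{}^au$. These satisfy
$$(\partial u)\mu=\mu,\qquad \partial({}^au)=a\,(\partial u)\,a^{-1},\qquad {}^{\partial u}v=uvu^{-1}.\tag{2}$$
The three identities come from $\delta_\mu^2=0$, from $\operatorname{Ad}_a\delta_\mu=\delta_{a\mu}\operatorname{Ad}_a$, and from $[\delta_\mu U,V]=[U,\delta_\mu V]$. The last holds because $[U,V]\in\mathfrak h^{-2}=0$.

The objects of $\mathrm{MC}^2(\mathfrak h)$ are the elements of $\mathrm{MC}(\mathfrak h)$. A 1-morphism $\nu\to\mu$ is an $a\in G$ with $a\nu=\mu$. A 2-morphism $a\Rightarrow a'$ is a $u\in H_\mu$ with $(\partial u)a=a'$.

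**Its nerve.** An $n$-simplex of $\mathfrak N=\mathfrak N\,\mathrm{MC}^2(\mathfrak h)$ consists of elements
$$\mu_i\in\mathrm{MC}(\mathfrak h),\qquad\gamma_{ij}\in G,\qquad c_{ijk}\in H_{\mu_i}\qquad(0\le i\le j\le k\le n)$$
with $\gamma_{ii}=1$ and $c_{iij}=c_{ijj}=1$, such that
$$\gamma_{ij}\mu_j=\mu_i,\qquad(\partial c_{ijk})\,\gamma_{ij}\gamma_{jk}=\gamma_{ik},\qquad c_{ijl}\cdot{}^{\gamma_{ij}}c_{jkl}=c_{ikl}\,c_{ijk}.\tag{3}$$
Simplicial operators act by reindexing.

This is the usual nerve of a 2-groupoid [D]. It is the homotopy coherent nerve of [BGNT1] written out. Indeed, a coherent simplex is a family of functors, compatible with composition, on the cubes $\{I:\{i,j\}\subseteq I\subseteq[i,j]\}$. Vertices of these cubes go to products of $\gamma$'s, and edges go to whiskered $c$'s. Each square face expresses either the interchange law or the last equation of (3).

**Hinich's simplicial set.** Let $\Omega_n$ be the algebra of polynomial forms on $\Delta^n$, with barycentric coordinates $t_0,\dots,t_n$. Then $\Sigma_n=\Sigma_n(\mathfrak h)=\mathrm{MC}(\Omega_n\otimes\mathfrak h)$.

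We regard $\mathfrak h$ as the constants in $\Omega_n\otimes\mathfrak h$. Applying the definitions above to this DGLA gives, for $\mu\in\mathrm{MC}(\mathfrak h)$, groups
$$G_n=\exp\big(\Omega^0_n\otimes\mathfrak h^0\oplus\Omega_n^1\otimes\mathfrak h^{-1}\big),\qquad H_{\mu,n}=\exp\big(\Omega_n^0\otimes\mathfrak h^{-1}\big).$$
They satisfy (2), with $\partial e^V=e^{dV+\delta_\mu V}$. We call the elements of the subgroup $\exp(\Omega_n^0\otimes\mathfrak h^0)\subseteq G_n$ *functions*. We write $g(i)$ for the restriction of $g$ to the vertex $i$, and $g|_{ij}$ for its restriction to the edge $(i,j)$, which may be degenerate.

## 3. Two facts about forms

**Lemma 1 (Poincaré lemma;** compare [H2, §8.2] and [B]**).** *Let $\alpha\in\Sigma_n$, $\mu\in\mathrm{MC}(\mathfrak h)$ and $a\in G$ satisfy $a\mu=\alpha(0)$.*

*(a) There is $g\in G_n$ with $g\mu=\alpha$ and $g(0)=a$. If $n=1$, it can be chosen to be a function.*

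*(b) Given one such $g$, the map $v\mapsto g\,\partial v$ is a bijection from $\{v\in H_{\mu,n}:v(0)=1\}$ to the set of all of them.*

*Proof.* Replacing $\alpha$ by $a^{-1}\alpha$, we may assume $a=1$. Let $J\subset\Omega_n$ be the kernel of restriction to the vertex $0$. It is spanned by the monomials in $t_1,\dots,t_n,dt_1,\dots,dt_n$ with $\ell>0$ factors. On such a monomial, let $\kappa$ be $1/\ell$ times contraction with $\sum_{i\ge1}t_i\,\partial/\partial t_i$. Cartan's formula gives $d\kappa+\kappa d=1$. Since $\kappa$ anticommutes with $\delta_\mu$, the differential $D=d+\delta_\mu$ satisfies
$$D\kappa+\kappa D=1\quad\text{on }J\otimes\mathfrak h.$$

(a) Let $\mathfrak h=F^1\supseteq F^2\supseteq\cdots$ be the lower central series. Suppose that $\beta=\alpha-\mu$ lies in $J\otimes F^r$, as it does for $r=1$. The Maurer–Cartan equation gives $D\beta=-\frac12[\beta,\beta]\in J\otimes F^{r+1}$. So by (1),
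$$e^{\kappa\beta}\alpha\equiv\mu+\beta-D\kappa\beta=\mu+\kappa D\beta\equiv\mu\pmod{J\otimes F^{r+1}}.$$
Finitely many such steps carry $\alpha$ to $\mu$. Each $e^{\kappa\beta}$ equals $1$ at the vertex $0$, and is a function if $n=1$. Let $g$ be the inverse of their product.

(b) The elements of $G_n$ that fix $\mu$ and equal $1$ at the vertex $0$ are the $e^X$ with $X\in(J\otimes\mathfrak h)^0$ and $DX=0$. The complex $(J\otimes\mathfrak h,D)$ is acyclic and vanishes below degree $-1$. Hence these $X$ are exactly the $DV$ with $V\in(J\otimes\mathfrak h)^{-1}$, and $V$ is unique. ∎

**Lemma 2 (extension;** Sullivan, see [FHT, §10]**).** *Every compatible family of polynomial $p$-forms on the proper faces of $\Delta^n$, with values in a vector space, extends to $\Delta^n$. Taking logarithms, the same holds for compatible families in $G_\bullet$ or in $H_{\mu,\bullet}$.*

*Proof.* Suppose the family vanishes on the facets $t_j=0$ for $j<i$, and let $\omega$ be its member on the facet $t_i=0$. Let $\pi$ be the projection from the vertex $i$ onto that facet, given by $t_j\mapsto t_j/(1-t_i)$ for $j\ne i$. For large $N$, the form $(1-t_i)^N\pi^*\omega$ is polynomial. It restricts to $\omega$ on $t_i=0$ and to zero on the earlier facets. Subtract it from the family, and do this successively for $i=0,\dots,n$. The sum of the subtracted forms is the extension. ∎

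## 4. Cones

Lemma 1 writes every simplex of $\Sigma$ in terms of unconstrained data. We now do the same for $\mathfrak N$, using the familiar fact that a cocycle on a simplex is a coboundary.

Fix $\mu\in\mathrm{MC}(\mathfrak h)$. A *$\mu$-cone* on $\Delta^n$ is an arbitrary family $e=(a_i,u_{ij})_{0\le i\le j\le n}$ with $a_i\in G$, $u_{ij}\in H_\mu$ and $u_{ii}=1$. Define its *base* $q(e)$ by
$$\mu_i=a_i\mu,\qquad\gamma_{ij}=a_i\,(\partial u_{ij})\,a_j^{-1},\qquad c_{ijk}={}^{a_i}\big(u_{ik}u_{jk}^{-1}u_{ij}^{-1}\big).\tag{4}$$
This is an $n$-simplex of $\mathfrak N$. The first two equations of (3) are immediate from (2), and by (2) both sides of the third equal ${}^{a_i}(u_{il}u_{kl}^{-1}u_{jk}^{-1}u_{ij}^{-1})$. The map $q$ commutes with reindexing.

The following two substitutions do not change the base:
$$(a_i,u_{ij})\mapsto(a_i\,\partial v_i,\ v_i^{-1}u_{ij}v_j)\qquad(v_i\in H_\mu),\tag{5}$$
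$$(a_i,u_{ij})\mapsto(a_ib,\ {}^{b^{-1}}u_{ij})\qquad(b\in G).\tag{6}$$
Under (5), the $v$'s cancel in $\mu_i$ and $\gamma_{ij}$. The parenthesis in $c_{ijk}$ is conjugated by $v_i^{-1}$, and the action of $\partial v_i$ undoes this. Substitution (6) produces a $b^{-1}\mu$-cone, and $b$ cancels throughout (4).

**Lemma 3.** *Let $x=(\mu_i,\gamma_{ij},c_{ijk})\in\mathfrak N_n$. Any $a_0\in G$ with $a_0\mu=\mu_0$, together with any $u_{01},\dots,u_{0n}\in H_\mu$, extends to exactly one $\mu$-cone with base $x$.*

*Proof.* The equations (4) for $\gamma_{0j}$ and $c_{0jk}$ can be solved uniquely for the remaining entries $a_j$ $(0<j)$ and $u_{jk}$ $(0<j<k)$. The base of the resulting cone has the same $\mu_0$, $\gamma_{0j}$ and $c_{0jk}$ as $x$. These data determine a simplex of $\mathfrak N$, by the equations (3) with $i=0$. ∎

## 5. The map

**Holonomy along an edge.** Let $g\in G_1$ and $\mu\in\mathrm{MC}(\mathfrak h)$. Lemma 1, applied to $\alpha=g\mu$ and $a=g(0)$, gives a factorization
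$$g=f\,\partial w,\qquad f\text{ a function},\quad w\in H_{\mu,1}.$$
Put
$$\operatorname{hol}_\mu(g)=w(0)^{-1}w(1)\in H_\mu .$$
This does not depend on the factorization. If also $g=f'\partial w'$, write $w'w^{-1}=e^V$. Then $e^{dV+\delta_\mu V}=f'^{-1}f$ is a function, so $dV=0$. Thus $w'$ is $w$ multiplied on the left by a constant, which cancels in $w'(0)^{-1}w'(1)$. In particular, functions have holonomy $1$.

**Definition of $\Phi$.** To $g\in G_n$ attach the $\mu$-cone
$$T_\mu(g)=\big(g(i),\ \operatorname{hol}_\mu(g|_{ij})\big).$$
By Lemma 1(a), every simplex of $\Sigma$ has the form $g\mu$ with $\mu$ constant. Set
$$\boxed{\ \Phi(g\mu)=q\big(T_\mu(g)\big).\ }$$

**$\Phi$ is well defined.** Let $v\in H_{\mu,n}$ and $b\in G$. If $g|_{ij}=f\,\partial w$, then
$$(g\,\partial v)|_{ij}=f\,\partial(w\cdot v|_{ij}),\qquad(gb)|_{ij}=fb\,\partial({}^{b^{-1}}w).$$
So $T_\mu(g\,\partial v)$ is obtained from $T_\mu(g)$ by (5) with $v_i=v(i)$, and $T_{b^{-1}\mu}(gb)$ is obtained from it by (6).

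Now suppose $g\mu=g'\mu'$, and put $b=g(0)^{-1}g'(0)$. Then $\mu'=b^{-1}\mu$, and Lemma 1(b) gives $g'=gb\,\partial v$ with $v\in H_{\mu',n}$. Hence $T_\mu(g)$ and $T_{\mu'}(g')$ have the same base.

The map $\Phi$ is simplicial because $T_\mu$ and $q$ are, and it is the identity on vertices. It is natural because a morphism of DGLAs preserves the equations $\alpha=g\mu$ and $g|_{ij}=f\,\partial w$.

*Example.* Suppose $\mathfrak h$ is concentrated in degree $-1$. Then $g=e^\omega$ for a 1-form $\omega$, and $\alpha=-d\omega$. We get $u_{ij}=\int_i^j\omega$, so $c_{ijk}=\int_{ijk}\alpha$ by Stokes' formula. In general, (4) takes Stokes' formula as the definition of the surface integral.

## 6. Proof of the Theorem

Suppose we are given $x\in\mathfrak N_n$ and a compatible family of simplices $\alpha_\sigma$ of $\Sigma$, indexed by the proper faces $\sigma$ of $\Delta^n$, with $\Phi(\alpha_\sigma)=x|_\sigma$. We must extend the family to some $\alpha\in\Sigma_n$ with $\Phi(\alpha)=x$.

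For $n=0$, take $\alpha=x$. For $n=1$, write $\gamma_{01}=e^X$ and take $\alpha=e^{t_0X}\mu_1$. This works because the function $e^{t_0X}$ has holonomy $1$.

Let $n\ge2$. Put $\mu=\mu_0$, and use Lemma 3 to choose a $\mu$-cone $e=(a_i,u_{ij})$ with base $x$. Call a gauge transformation $g$ on a proper face $\sigma$ *adapted* if
$$g\mu=\alpha_\sigma\qquad\text{and}\qquad T_\mu(g)=e|_\sigma .$$
Restrictions of adapted elements are adapted.

**Step 1.** *Each proper face $\sigma$ has an adapted element. If $g$ is one, then $v\mapsto g\,\partial v$ is a bijection from the $v$ that equal $1$ at every vertex of $\sigma$ to the adapted elements.*

Renumber the vertices of $\sigma$ as $0,\dots,m$. Since $\Phi$ is the identity on vertices, $\alpha_\sigma(0)=a_0\mu$. By Lemma 1, there is $g$ with $g\mu=\alpha_\sigma$ and $g(0)=a_0$, and every element with these two properties is uniquely $g\,\partial v$ with $v(0)=1$.

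For any such $v$, the cones $T_\mu(g\,\partial v)$ and $e|_\sigma$ have the same entry $a_0$ and the same base $\Phi(\alpha_\sigma)=x|_\sigma$. By Lemma 3 and (5), they are equal exactly when
$$\operatorname{hol}_\mu(g|_{0j})\,v(j)=u_{0j}\qquad(1\le j\le m).$$
This only prescribes the values of $v$ at the vertices, so we can satisfy it by interpolating $\log v$ linearly. If $g$ is itself adapted, the prescribed values are all $1$.

**Step 2.** *Adapted elements $g_\sigma$ can be chosen compatibly on all proper faces.*

We use induction on dimension, taking $a_i$ at the vertex $i$. Let $\dim\sigma\ge1$, and pick any adapted $g$ on $\sigma$. By Step 1, on each proper face $\tau$ of $\sigma$ we have
$$g_\tau=g|_\tau\,\partial v_\tau$$
for a unique $v_\tau$ equal to $1$ at the vertices of $\tau$. By uniqueness the $v_\tau$ are compatible, so Lemma 2 extends them to an element $v$ on $\sigma$. It equals $1$ at every vertex. Hence $g_\sigma=g\,\partial v$ is adapted, and it extends the $g_\tau$.

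**Step 3.** By Lemma 2, the $g_\sigma$ extend to some $g\in G_n$. Then $\alpha=g\mu$ extends the $\alpha_\sigma$. Since $n\ge2$, all vertices and edges of $\Delta^n$ are proper faces, so $T_\mu(g)=e$. Therefore $\Phi(\alpha)=q(e)=x$.

Thus $\Phi$ is a trivial Kan fibration. Lifting one simplex at a time, it has the right lifting property for every inclusion of simplicial sets. The inclusion $\emptyset\subseteq\mathfrak N$ gives a section $s$ of $\Phi$. The inclusion $\Sigma\times\partial\Delta^1\subseteq\Sigma\times\Delta^1$ then gives a homotopy from $s\Phi$ to the identity. So $\Phi$ is a homotopy equivalence. ∎

## 7. Complement: the original zigzag

Let $B$ be the bisimplicial set $B_{m,n}=\mathfrak N_m\mathrm{MC}^2(\Omega_n\otimes\mathfrak h)$. Since $B_{0,\bullet}=\Sigma$ and $B_{\bullet,0}=\mathfrak N$, the degeneracies give maps
$$\Sigma\xrightarrow{\ i\ }\operatorname{diag}B\xleftarrow{\ j\ }\mathfrak N .$$
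The precise form of the main theorem in [BGNT1, §4] says that these two maps are weak equivalences. To recover it we use one standard fact: a levelwise weak equivalence of bisimplicial sets induces a weak equivalence of diagonals [GJ, §IV.1].

**Corollary.** *The maps $i$ and $j$ are weak equivalences, and $i=j\Phi$ in the homotopy category.*

*Proof.* Put $A_{m,n}=\mathrm{MC}(\Omega_m\otimes\Omega_n\otimes\mathfrak h)$. The Theorem, applied naturally to each $\Omega_n\otimes\mathfrak h$, gives a weak equivalence $\Psi\colon\operatorname{diag}A\to\operatorname{diag}B$. Let $\iota_1,\iota_2\colon\Sigma\to\operatorname{diag}A$ be induced by the first and second factors $\Omega$. Then $\Psi\iota_1=j\Phi$ by naturality, and $\Psi\iota_2=i$ because $\Phi$ is the identity on vertices.

The linear contraction of $\Delta^n$ to a vertex gives a map $\Omega_n\to\Omega_1\otimes\Omega_n$, and each $m$-simplex of $\Delta^1$ gives a map $\Omega_1\to\Omega_m$. Their composites, extended $\Omega_m$-linearly, form a simplicial deformation retraction of $A_{\bullet,n}$ onto $A_{\bullet,0}=\Sigma$. So $\iota_1$ is a weak equivalence, and by symmetry so is $\iota_2$. It follows that $i$ and $j$ are weak equivalences.

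Finally, multiplication of forms is a common left inverse of $\iota_1$ and $\iota_2$. They therefore agree in the homotopy category, and so do $j\Phi$ and $i$. ∎
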